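\documentclass[oneside,a4paper,12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathbb H}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\conv}{\operatorname{conv}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Infinitely many geometric ideal triangulations of hyperbolic $3$-manifolds with at least two cusps}}
\author{Claude}
\date{Autonomous unpublished manuscript}
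\maketitle

\begin{abstract}
Ge recently proved that every cusped hyperbolic $3$-manifold has a geometric ideal triangulation. We show that every such manifold with at least two cusps has infinitely many, which proves a conjecture of Futer, Hamilton and Hoffman for these manifolds. If the manifold is orientable and has $k\geq2$ cusps, the triangulation can be chosen so that each cusp but one meets only two tetrahedra, and the number of geometric triangulations with $N$ tetrahedra grows at least like $N^{k-2}2^N$.
\end{abstract}

\section{Introduction}\label{section:introduction}
Throughout, $M$ is a connected, complete, noncompact hyperbolic $3$-manifold of finite volume. It need not be orientable. An ideal triangulation of $M$ is \emph{geometric} if it cuts the complete metric into straight ideal tetrahedra of positive volume. Ge \cite{Ge} recently settled an old conjecture by proving that $M$ always has such a triangulation. Futer-Hamilton-Hoffman \cite[Conjecture 1.1(2)]{FHH} made the stronger conjecture that $M$ has infinitely many. We prove this whenever $M$ has more than one cusp.

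\begin{theorem}\label{main}
If $M$ has at least two cusps, then $M$ has infinitely many geometric ideal triangulations. More precisely, there is an infinite sequence of them, each obtained from the previous one by a $2$--$3$ move. In particular, for every sufficiently large $N$ there is one with exactly $N$ tetrahedra.
\end{theorem}

The main step is the following strengthening of Ge's existence theorem, which is the case $\C=\varnothing$.

\begin{theorem}[Minimal cusp triangulations]\label{main:links}
Let $\C$ be a set of torus cusps of $M$ which omits at least one cusp of $M$. Then $M$ has a geometric ideal triangulation in which every cusp in $\C$ meets exactly one edge and exactly two tetrahedra, and no tetrahedron has more than one vertex in $\C$.
\end{theorem}

One cusp has to be omitted. If every cusp contained just one end of an edge, the edges would pair off the cusps, and the three corners of a face would have to alternate between two cusps.

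The \emph{geometric Pachner graph} of $M$ has the geometric ideal triangulations as vertices and the $2$--$3$ moves between them as edges. Theorem \ref{main:links} gives a lower bound for its growth.

\begin{theorem}\label{main:growth}
Let $\C$ be as in Theorem \ref{main:links}, with $m=|\C|\geq1$. The geometric Pachner graph of $M$ contains a product of $m$ infinite rooted binary trees. There is $N_0$ such that, for every $n\geq0$, the manifold $M$ has at least
\[
\binom{n+m-1}{m-1}\,2^n
\]
pairwise non-isotopic geometric ideal triangulations with $N_0+n$ tetrahedra.
\end{theorem}

If $M$ is orientable and has $k$ cusps, one may take $m=k-1$. We do not settle the conjecture for manifolds with a single cusp; for those, Theorem \ref{main:links} is just Ge's theorem.

Ge subdivides the Epstein-Penner cells, and this can be done in only finitely many ways. We alternate subdivision with a second operation, which cuts new polyhedra out of the union of the cells at a cusp. Both operations are governed by a height function on the cusp link. To find suitable heights, we carry out Ge's dimension count with all the cells at a cusp treated as one infinite cell. The count shows that a torus link can be simplified until it has a single vertex.

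\subsection*{Background and previous work}
Epstein-Penner \cite{EP} decomposed $M$ into convex ideal polyhedra. Luo-Schleimer-Tillmann \cite{LST} triangulated this decomposition in a finite cover, and Ge \cite{Ge} did so in $M$ itself. The idea of matching heights across faces only up to affine functions, and of counting the conditions by Euler's formula, is due to Ge. Our Lemma \ref{lemma:count} extends \cite[Lemma 3.2]{Ge}.

Dadd-Duan \cite{DD} found the first manifold with infinitely many geometric triangulations, the figure-eight knot complement. Futer-Hamilton-Hoffman \cite[Theorems 1.2 and 1.3]{FHH} proved that every $M$ has a finite cover with infinitely many, as do the long Dehn fillings of one cusp of that cover. When $M$ has a non-rectangular cusp, they also found an infinite trivalent tree in the geometric Pachner graph of a cover. Their covers come from separability theorems. One cannot simply apply moves to an arbitrary geometric triangulation, since some admit no geometric $2$--$3$ or $3$--$2$ move; see Benway \cite{Benway}.

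Gu\'eritaud-Schleimer \cite[Section 4.1]{GS} showed that a small cusp has a one-vertex link in the Epstein-Penner decomposition provided that the shortest path from it to the other cusps is unique; see also \cite[Proposition 3.1]{FHH}. The cells at such a cusp form a \emph{drilled ananas} in the terminology of \cite{FHH}, and the moves by which we deduce Theorem \ref{main:growth} from Theorem \ref{main:links} are those of \cite[Section 3]{FHH}. Theorem \ref{main:links} needs neither a uniqueness hypothesis nor a cover. Topological triangulations with the same property are constructed by Howie-Mathews-Purcell \cite{HMP}. We also use the classical description of planar subdivisions and flips by convex hulls of points on a paraboloid \cite{ES,DRS}.

\subsection*{Organization of the paper}
Section \ref{section:preliminaries} fixes notation and constructs the initial decomposition. Section \ref{section:heights} develops the two operations and the dimension count. Section \ref{section:torus} proves Theorems \ref{main:links} and \ref{main:growth}. Section \ref{section:klein} handles Klein bottle cusps and completes the proof of Theorem \ref{main}. Section \ref{section:consequences} records some consequences.

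\section{Ideal decompositions and regular subdivisions}\label{section:preliminaries}

Write $M=\H^3/\Gamma$ with $\Gamma\subset O^+(3,1)$. A choice of disjoint horoball neighbourhoods of the cusps assigns to each parabolic fixed point $p$, equivariantly, a future light vector $\tilde p\in\R^{3,1}$. The signed distance from $x\in\H^3$ to the horoball at $p$ is $b_p(x)=\log(-\langle x,\tilde p\rangle)$.

\subsection{Decompositions and refinements}
A \emph{decomposition} is a locally finite, $\Gamma$-invariant, face-to-face tiling of $\H^3$ by convex hulls of finite sets of parabolic fixed points, with finitely many orbits of tiles. We call the three-dimensional tiles \emph{cells} and their two-dimensional faces \emph{faces}. An element of $\Gamma$ preserving a cell or a face fixes the timelike sum of its light vectors, and is therefore trivial. A decomposition into tetrahedra is the same thing as a geometric ideal triangulation of $M$.

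A \emph{refinement} of a decomposition is a decomposition obtained by subdividing each cell using only its own vertices. A given decomposition has finitely many refinements.

For a cell or face $K$, let $H(K)$ be the space of real functions on the vertices of $K$, modulo the functions $p\mapsto\lambda(\tilde p)$ with $\lambda$ linear on $\R^{3,1}$. If $K$ has $n$ vertices, then $H(K)$ has dimension $n-4$ for a cell and $n-3$ for a face. A class $[h]\in H(K)$ determines a \emph{regular subdivision} of $K$. Its pieces are the convex hulls of the sets $\{p:\lambda(\tilde p)=h(p)\}$, where $\lambda(\tilde p)\leq h(p)$ at all vertices. Rescaling the vectors and their heights into an affine chart turns this into the usual definition. The subdivision is trivial exactly when $[h]=0$. On a face of a cell it induces the regular subdivision determined by the restricted class \cite[Lemma 2.3.15]{DRS}.

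\subsection{Pyramids and cusp links}
Fix a set $\C$ of cusps which omits at least one cusp. For now $\C$ may contain Klein bottle cusps. The parabolic points over $\C$ are called \emph{marked}.

\begin{definition}
A decomposition is \emph{pyramidal} if each cell has at most one marked vertex, and each cell with a marked vertex is a pyramid with that vertex as apex.
\end{definition}

Let $c\in\C$, and put a point over $c$ at $\infty$ in the upper half-space model. Its stabilizer $\Lambda$ acts freely and cocompactly on $\R^2$ by Euclidean isometries. In a pyramidal decomposition, the cells with apex $\infty$ project to a $\Lambda$-invariant edge-to-edge tiling $G$ of $\R^2$ by convex polygons, each inscribed in a circle. We call $G$ the \emph{link} of $c$. Let $X$ be its vertex set, and let $V$ and $F$ be the numbers of $\Lambda$-orbits of vertices and polygons. We add a subscript $c$ when necessary. Since $\R^2/\Lambda$ has Euler characteristic zero, there are $V+F$ orbits of edges. Hence, if the polygon $P$ has $n_P$ sides,
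\begin{equation}\label{equation:euler}
\sum_{P\in G/\Lambda}(n_P-3)=2V-F.
\end{equation}

A refinement of a pyramidal decomposition is pyramidal and has the same sets $X_c$. Also, an element of $\Gamma$ carrying one cell at $\infty$ to another belongs to $\Lambda$. Thus any $\Lambda$-invariant retiling of the union of these cells extends to its $\Gamma$-translates, and does not affect the cells at the other cusps of $\C$.

Put
\[
q(z)=|z|^2\qquad(z\in\R^2).
\]
The map $(\xi,\omega)\mapsto(\xi,|\xi|^2+\omega^2)$ takes upper half-space to the region above the graph of $q$, which is projectively equivalent to the Klein model. In this model the ideal point $z$ is $(z,q(z))$, and $\infty$ is the upward direction. The words \emph{lower}, \emph{upper} and \emph{vertical} for faces refer to this model. In suitable linear coordinates on $\R^{3,1}$,
\begin{equation}\label{equation:light}
\widetilde\infty=(0,0,0,1),\qquad \tilde z=\rho_z\,(1,z,q(z)),
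\end{equation}
where $\rho_z>0$ is $\Lambda$-invariant.

\begin{lemma}\label{lemma:flip}
Consider a pyramidal decomposition into tetrahedra. Suppose that two adjacent triangles of $G$ are inequivalent under $\Lambda$, that their union is a strictly convex quadrilateral, and that the two angles opposite their common edge are acute. Then the $2$--$3$ move on the tetrahedra above them gives another pyramidal decomposition into tetrahedra. Its effect on $G$ is to flip the $\Lambda$-orbit of the common edge.
\end{lemma}

\begin{proof}
The two angles have sum less than $\pi$, so the fourth vertex lies strictly outside the circumcircle of either triangle. The four vertices therefore span a nondegenerate ideal tetrahedron whose lower faces lie over the old triangles and whose upper faces lie over the flipped ones. The union of the two old tetrahedra consists of this tetrahedron and the cones from $\infty$ over its upper faces. Since the old tetrahedra are inequivalent under $\Gamma$, the replacement can be made equivariantly.
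\end{proof}

\subsection{The Epstein-Penner decomposition}
We use the theorem of Epstein-Penner \cite{EP} in the following form. For every choice of horoballs there is a decomposition in which the vertex set of each cell is, for some $x\in\H^3$, the set of all $p$ minimizing $b_p(x)$. As in \cite{GS}, we make the marked horoballs small.

\begin{lemma}\label{lemma:start}
There is a pyramidal decomposition with the following property. For each $c\in\C$ there is a $\Lambda$-invariant function $w:X\to\R$ such that the vertex set of every polygon of $G$ has the form $\{z\in X:r(z)=q(z)+w(z)\}$, where $r$ is affine and $r\leq q+w$ on $X$.
\end{lemma}

\begin{proof}
By compactness there is $\delta>0$ such that every $x$ outside the interiors of the marked horoballs satisfies $b_p(x)\leq\delta$ for some unmarked $p$. If $x$ lies at depth $d$ in the horoball at a marked point $v$, then $b_p(x)\leq d+\delta$ for some unmarked $p$, whereas $b_{v'}(x)\geq d$ for every marked $v'\neq v$. Now multiply all marked light vectors by $e^s$, where $s>\delta$. This adds $s$ to the marked distance functions. Afterwards at most one marked point minimizes the distance from any given $x$, so each Epstein-Penner cell has at most one marked vertex.

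Suppose that a cell has a marked vertex $v$ and that its other vertices are not coplanar. Four of them determine the linear function $\lambda$ which equals $1$ on the light vectors of the cell, and $e^s\lambda(\tilde v)=1$ for the original vector $\tilde v$. This can happen for only countably many $s$. Any other $s>\delta$ gives a pyramidal decomposition.

Let the new horoball at $\infty$ be bounded by the plane at height $\omega_0$, and let the horoball at $z$ have diameter $d_z$. At the point $(\xi,\omega)$ of upper half-space,
\[
b_\infty=\log\frac{\omega_0}{\omega},\qquad
b_z=\log\frac{|z-\xi|^2+\omega^2}{d_z\,\omega}.
\]
The inequality $b_z\geq b_\infty$ reads $q(z)-\omega_0d_z\geq2\xi\cdot z-|\xi|^2-\omega^2$, with the same cases of equality. Take $w(z)=-\omega_0d_z$.
\end{proof}

\section{Heights on cusp links}\label{section:heights}

Fix a pyramidal decomposition $\D$ and a cusp $c\in\C$. If $c$ is a Klein bottle cusp, we choose coordinates $z=(x,y)$, by a similarity, so that $\Lambda$ is generated by
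\begin{equation}\label{equation:klein-group}
\tau(x,y)=(x+1,y),\qquad \sigma(x,y)=(-x,y+L).
\end{equation}
In this case the link is equipped with a $\Lambda$-invariant, possibly empty, set of horizontal lines, each a union of edges of $G$. These lines are the \emph{walls}, and the closures of the components of their complement are the \emph{rooms}. A torus cusp has no walls, and its only room is $\R^2$. Walls are not used before Section \ref{section:klein}. A function on $X$ is \emph{roomwise affine} if in each room it agrees with an affine function.

\begin{definition}
A \emph{height} is a function $g:X\to\R$ such that in each room $g$ is a polynomial of degree at most two plus a bounded function, and $g\circ\gamma-g$ is roomwise affine for every $\gamma\in\Lambda$. It is \emph{positive} if in each room $\liminf_{|z|\to\infty}g(z)/|z|^2>0$.

A \emph{contact set} of a positive height $g$ in a room $R$ is a set $\{z\in X\cap R:r(z)=g(z)\}$, where $r$ is affine and $r\leq g$ on $X\cap R$. Such sets are finite. We write $\Reg(g)$ for the collection of their two-dimensional convex hulls, over all rooms, and $Y_P$ for the contact set of $P\in\Reg(g)$. We say that $g$ \emph{supports} $G$ if $g$ is positive, $\Reg(g)=G$, and each $Y_P$ is the vertex set of $P$.
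\end{definition}

Thus the links in Lemma \ref{lemma:start}, without walls, are supported by heights $q+w$. For a function $h$ on a finite set $Y\subset\R^2$, we define $\Reg(Y,h)$ by contact sets in the same way. The next lemma is the periodic form of standard facts about regular subdivisions \cite[Section 2.3]{DRS}.

\begin{lemma}\label{lemma:perturb}
Let $g$ be a positive height.
\begin{enumerate}
\item $\Reg(g)$ is a $\Lambda$-invariant edge-to-edge tiling of $\R^2$ with finitely many orbits. If $P$ and $P'$ share an edge $e$, then $Y_P\cap e=Y_{P'}\cap e$.
\item Let $h$ be any height. For all small $\varepsilon>0$, the polygons of $\Reg(g+\varepsilon h)$, with their contact sets, are those of the subdivisions $\Reg(Y_P,h)$, $P\in\Reg(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Invariance follows from the definition of a height. The convex hulls of the contact sets in a room $R$ are projections of lower faces of one convex set, so they meet in common faces. Let $z_0$ be an interior point of $R=\conv(X\cap R)$. The function
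\[
\xi\longmapsto\max_{z\in X\cap R}\bigl(\xi\cdot(z-z_0)-g(z)\bigr)
\]
is locally the maximum of finitely many affine functions and tends to infinity with $|\xi|$. At its minimum, the maximizing points $z$ form a contact set whose convex hull contains $z_0$. So the polygons cover the interior of $R$ except possibly for countably many segments. Each polygon has angle sum at least $\pi$, and the angles at a point of $X$ sum to at most $2\pi$. Hence there are at most $2V$ orbits of polygons. The polygons are therefore locally finite, and they tile every room.

The edges along a wall are determined by the restriction of $g$ to that wall, so they are the same from both sides. The affine functions belonging to two polygons with a common edge $e$ agree at the ends of $e$, hence along $e$. This proves (1).

Let $r$ be the affine function belonging to $P\subset R$. By positivity there is $\eta>0$ with $g-r\geq\eta(1+q)$ on $(X\cap R)\setminus Y_P$. Let $r'$ be the affine function belonging to a polygon of $\Reg(Y_P,h)$. Since $h-r'=O(1+q)$ in $R$, for small $\varepsilon$ we have $r+\varepsilon r'\leq g+\varepsilon h$ on $X\cap R$, with equality exactly at the points of $Y_P$ where $r'=h$. There are finitely many cases modulo $\Lambda$, and the resulting polygons cover the plane. This proves (2).
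\end{proof}

The first operation changes the link by inserting new cells beneath the pyramids. For a positive height $g$, put
\[
t_*=t_*(g)=\sup\{t:g-tq\text{ is positive}\}\in(0,\infty).
\]
Call $t\in[0,t_*)$ \emph{critical} if the contact set of some polygon of $\Reg(g-tq)$ does not lie on a circle.

\begin{proposition}\label{proposition:lift}
Suppose that $g$ supports $G$. The critical values have no accumulation point in $[0,t_*)$. For every noncritical $t\in[0,t_*)$ there is a pyramidal decomposition whose link at $c$ is $\Reg(g-tq)$ and whose links at the other cusps of $\C$ are those of $\D$. The new link, with the same walls, is supported by the restriction of $g-tq$ to its vertex set.
\end{proposition}

\begin{proof}
Fix $s\in[0,t_*)$. For $P\in\Reg(g-sq)$, let $K_P$ be the hyperbolic convex hull of the ideal points $Y_P$. It is three-dimensional exactly when $Y_P$ does not lie on a circle. Apply Lemma \ref{lemma:perturb}(2) with $h=\pm q$. For $t$ slightly less than $s$, the polygons of $\Reg(g-tq)$ are the projections of the lower faces of the $K_P$. For $t$ slightly greater than $s$, they are the projections of the upper faces. Here a two-dimensional $K_P$ counts as both. In either case the contact sets lie on circles. So the critical values do not accumulate at $s$, and the tiling is constant near a noncritical value.

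The value $0$ is noncritical, since $g$ supports $G$. It therefore suffices to pass one critical value $s$. Suppose that we have the required decomposition for $t$ slightly less than $s$. The pyramids lying over $P\in\Reg(g-sq)$ fill the convex hull of $Y_P\cup\{\infty\}$. If $K_P$ is three-dimensional, replace them by $K_P$ together with the pyramids from $\infty$ over the upper faces of $K_P$. Do this $\Gamma$-equivariantly.

We check that the result is face-to-face. The lower faces of $K_P$ are the bases of the old pyramids, so they match the cells beneath them. The faces over an edge $e$ of $P$ are the triangle spanned by $\infty$ and the ends of $e$, and, when $|Y_P\cap e|\geq3$, the vertical face of $K_P$ spanned by $Y_P\cap e$. By Lemma \ref{lemma:perturb}(1), the same faces arise from the other side of $e$. No point of $X$ is marked, so the new decomposition is pyramidal. Its link is $\Reg(g-tq)$ for $t$ slightly greater than $s$.

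Finally, a contact set lying on a circle is the vertex set of its convex hull. This gives the last assertion.
\end{proof}

Call a supporting height $g$ \emph{stable} if $\Reg(g-tq)$ has vertex set $X$ for every noncritical $t$. If $g$ is not stable, Proposition \ref{proposition:lift} decreases $V$. If $g$ is stable, then $u=g-t_*q$ satisfies
\begin{equation}\label{equation:convex}
u(z)\leq\sum_i\lambda_iu(z_i)
\end{equation}
whenever $z=\sum_i\lambda_iz_i$ is a convex combination and $z,z_i$ are points of $X$ in one room. Indeed, for noncritical $t$ the point $z$ lies in a contact set of $g-tq$ in that room. So the inequality holds for $g-tq$, and we let $t$ tend to $t_*$.

The second operation is refinement. Let $I\subset\C$. For each $c\in I$, choose a finite-dimensional vector space $\HH_c$ of heights modulo roomwise affine functions. Call a cell \emph{ordinary} if it has no vertex over $I$.

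An element $h_c\in\HH_c$ gives a class in $H(K)$ for every pyramid $K$ with apex $\infty$: assign the value $\rho_zh_c(z)$ to a base vertex $z$ and the value $0$ to $\infty$. By \eqref{equation:light}, the linear functions vanishing at $\widetilde\infty$ take the values $\rho_zr(z)$ with $r$ affine. Hence these classes are well defined and $\Lambda$-equivariant, and they subdivide the pyramid over $P$ into the pyramids over the regular subdivision of $P$ by $h_c$. In this way an element
\[
h\in\bigoplus_{c\in I}\HH_c\ \oplus\ \bigoplus_K H(K),
\]
where $K$ runs over representatives of the orbits of ordinary cells, gives a class on every cell, equivariantly. Let $Z$ be the subspace of those $h$ for which the two cells adjacent to any face induce the same class on that face. By the restriction property of regular subdivisions, every $h\in Z$ determines a refinement $\D_h$ of $\D$.

\begin{lemma}\label{lemma:count}
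Let $f_K$ be the number of faces of the ordinary cell $K$. Then
\begin{equation}\label{equation:count}
\dim Z\geq\sum_{c\in I}\Bigl(\dim\HH_c-V_c+\frac{F_c}{2}\Bigr)+\frac12\sum_K(f_K-4).
\end{equation}
Let $h\in Z$ and $c\in I$. If $g_c$ supports $G_c$, then $g_c+\varepsilon h_c$ supports the link of $c$ in $\D_h$ for all small $\varepsilon>0$. If $\D_h=\D$, then $h$ vanishes on the ordinary cells and $h_c$ is affine on the vertex set of each polygon of $G_c$.
\end{lemma}

\begin{proof}
An orbit of $n$-gonal faces imposes $n-3$ linear conditions. Since $\Gamma$ acts freely on cells and faces, we may charge half of them to each side of the face. An ordinary cell with $v$ vertices, $e$ edges and $f$ faces then contributes
\[
(v-4)-\tfrac12(2e-3f)=\tfrac12(f-4)
\]
to the number of unknowns minus the number of conditions. The lateral faces of a pyramid are triangles and impose no conditions. So by \eqref{equation:euler} a cusp $c\in I$ contributes $\dim\HH_c-\frac12(2V_c-F_c)$. This proves \eqref{equation:count}. The second assertion is Lemma \ref{lemma:perturb}(2). The third holds because only the zero class gives the trivial subdivision.
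\end{proof}

Every cell has at least four faces, and only a tetrahedron has exactly four. Repeated use of the case $I=\varnothing$ therefore gives Ge's theorem, by Ge's argument.

\begin{corollary}[Ge \cite{Ge}]\label{corollary:Ge}
Every decomposition has a refinement into tetrahedra.
\end{corollary}

\section[Proofs of Theorems 1.2 and 1.3]{Proofs of Theorems \ref{main:links} and \ref{main:growth}}\label{section:torus}

In this section $\C$ consists of torus cusps, so each $\Lambda$ is a lattice of translations. We use the heights
\[
g=A+w,
\]
where $A$ is a quadratic form on $\R^2$ and the \emph{periodic part} $w:X\to\R$ is $\Lambda$-invariant. Such a function is affine only if $A=0$ and $w$ is constant. The space $\HH_c$ of their classes therefore has dimension $V_c+2$. The height $g$ is positive exactly when $A$ is positive definite, and then $t_*$ is the smaller eigenvalue of $A$.

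Let $\pi(g)$ be the class of $A$ in the two-dimensional space of quadratic forms modulo $\R q$. For each nonzero vector of $\Lambda$, the forms having it as an eigenvector give a line through the origin in this space. Call these countably many lines \emph{rational}. We say that $g$ is \emph{admissible} if $\pi(g)$ is zero or lies on no rational line. Subtracting a multiple of $q$ preserves admissibility.

\begin{lemma}\label{lemma:constant}
If a stable supporting height $A+w$ is admissible, then $w$ is constant.
\end{lemma}

\begin{proof}
We have $A-t_*q=\ell^2$ for a linear form $\ell$. Either $\ell=0$, or $\ker\ell$ is a line containing no nonzero vector of $\Lambda$. Let $z,z'\in X$ and $\eta>0$. We claim that $z$ is a convex combination $\sum_i\lambda_iz_i$ of points $z_i\in z'+\Lambda$ with $|\ell(z_i-z)|<\eta$.

This is clear if $\ell=0$. Otherwise, cut the strip $\{\zeta:|\ell(\zeta-z)|<\eta\}$ into four open half-strips by the lines through $z$ parallel and perpendicular to $\ker\ell$. Every half-line parallel to $\ker\ell$ is dense in $\R^2/\Lambda$, so each half-strip contains a point of $z'+\Lambda$. These four points have $z$ in their convex hull, which proves the claim.

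Now \eqref{equation:convex}, applied to $u=\ell^2+w$, gives
\[
w(z)-w(z')\leq\sum_i\lambda_i\ell(z_i)^2-\ell(z)^2=\sum_i\lambda_i\ell(z_i-z)^2\leq\eta^2.
\]
Since $z$, $z'$ and $\eta$ were arbitrary, $w$ is constant.
\end{proof}

\subsection[Proof of Theorem 1.2]{Proof of Theorem \ref{main:links}}
Call a pyramidal decomposition \emph{good} if every link $G_c$ with $V_c>1$ is supported by an admissible height. Good decompositions exist by Lemma \ref{lemma:start}. Choose one, $\D$, which minimizes $\sum_{c\in\C}V_c$. Refinement does not change this sum, so we may also assume that $\D$ has no proper good refinement. Put
\[
I=\{c\in\C:V_c>1\},
\]
and suppose that $I\neq\varnothing$. For each $c\in I$, choose an admissible height $g_c$ supporting $G_c$. Let $Z$ be the space of Lemma \ref{lemma:count}.

\medskip\noindent
\emph{Step 1. For $c\in I$, every admissible height supporting $G_c$ has constant periodic part.}

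If such a height were not stable, Proposition \ref{proposition:lift} would give a good decomposition with smaller $V_c$ and with the other links unchanged. So it is stable, and Lemma \ref{lemma:constant} applies.

\medskip\noindent
\emph{Step 2. Let $h\in Z$, and suppose that $h_c$ is admissible for every $c\in I$. Then $h$ vanishes on the ordinary cells, and each $h_c$ is the class of a quadratic form which is affine on the vertex set of every polygon of $G_c$.}

If $\pi(h_c)=0$, then $g_c+\varepsilon h_c$ is admissible for every $\varepsilon$. Otherwise $\pi(h_c)$ lies on no rational line, so $\pi(g_c)+\varepsilon\pi(h_c)$ lies on a given rational line for at most one $\varepsilon$. Hence there are arbitrarily small $\varepsilon>0$ for which all the heights $g_c+\varepsilon h_c$ are admissible. By Lemma \ref{lemma:count}, $\D_h$ is good, and so $\D_h=\D$. Step 1, applied to $g_c$ and to $g_c+\varepsilon h_c$, shows that $h_c$ has constant periodic part. The remaining assertions follow from Lemma \ref{lemma:count}.

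\medskip\noindent
\emph{Step 3. There is $c\in I$ such that every quadratic form is affine on the vertex set of every polygon of $G_c$.}

For $J\subset I$, put
\[
Z_J=\{h\in Z:\pi(h_c)=0\text{ for all }c\in I\setminus J\}.
\]
By Step 2, an element of $Z_\varnothing$ vanishes on the ordinary cells and is a multiple of $q$ at each cusp of $I$. Thus $\dim Z_\varnothing\leq|I|$. On the other hand, \eqref{equation:count} gives
\[
\dim Z_I\geq\sum_{c\in I}\Bigl(2+\frac{F_c}{2}\Bigr)>2|I|.
\]
So there is a minimal subset $J\subset I$ with $\dim Z_J>|I|+|J|$, and it is nonempty. For $c\in J$, the map $h\mapsto\pi(h_c)$ on $Z_J$ has kernel $Z_{J\setminus\{c\}}$, of dimension at most $|I|+|J|-1$. The map therefore has rank two, and is surjective.

It follows that the hypothesis of Step 2 holds outside countably many hyperplanes of $Z_J$, hence on a spanning set. The conclusions of Step 2 are linear conditions, so they hold on all of $Z_J$. Take any $c\in J$. By surjectivity, every quadratic form differs by a multiple of $q$ from one which is affine on the vertex set of each polygon. The form $q$ has this property too, because the polygons are inscribed in circles.

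\medskip\noindent
\emph{Step 4. Conclusion.}

Let $c$ be as in Step 3. Suppose that a polygon of $G_c$ has four distinct vertices $z_1,\ldots,z_4$. The product of the equations of the lines $z_1z_2$ and $z_2z_3$ is a quadratic polynomial vanishing at $z_1,z_2,z_3$ but not at $z_4$. It is not affine on these four points, contrary to Step 3. So every polygon of $G_c$ is a triangle.

By Lemma \ref{lemma:perturb}(2), for any $\Lambda$-invariant $w:X_c\to\R$ the admissible height $g_c+\varepsilon w$ still supports $G_c$ when $\varepsilon>0$ is small. By Step 1, $w$ is constant. Thus $V_c=1$, which contradicts $c\in I$.

Therefore $V_c=1$ for every $c\in\C$. Refine $\D$ into tetrahedra by Corollary \ref{corollary:Ge}. The result is pyramidal and still has $V_c=1$, and \eqref{equation:euler} gives $F_c=2$. \qed

\subsection[Proof of Theorem 1.3]{Proof of Theorem \ref{main:growth}}
Start with the triangulation of Theorem \ref{main:links}, and let $N_0$ be its number of tetrahedra. Fix $c\in\C$ and put a vertex of its link at the origin. The link consists of the translates of the triangles $(0,\mu,\mu+\nu)$ and $(0,\nu,\mu+\nu)$ for a basis $(\mu,\nu)$ of $\Lambda$. We choose the basis so that $\mu+\nu$ is a longest edge. Then
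\begin{equation}\label{equation:acute}
\mu\cdot(\mu+\nu)>0,\qquad \nu\cdot(\mu+\nu)>0.
\end{equation}
The two triangles adjacent to any edge are inequivalent and form a parallelogram. By \eqref{equation:acute}, the angles opposite the edges $\mu$ and $\nu$ are acute. So Lemma \ref{lemma:flip} allows us to flip either of these edges. The new link corresponds to the basis $(\mu+\nu,\nu)$ or $(\mu,\mu+\nu)$. The two vectors of the new basis have positive inner product, so it again satisfies \eqref{equation:acute}.

Thus every finite binary word determines a sequence of geometric $2$--$3$ moves. At each step the positive cone of the basis is cut along $\mu+\nu$ and one half is retained. Different words give different cones, and hence different links. The moves at different cusps of $\C$ are independent. We obtain distinct geometric triangulations indexed by the $m$-tuples of binary words, and they span a product of $m$ rooted binary trees. They are pairwise non-isotopic, because a geodesic edge is determined by its proper homotopy class. A tuple of total length $n$ gives $N_0+n$ tetrahedra, and there are $\binom{n+m-1}{m-1}2^n$ such tuples. \qed

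\section{Walls and Klein bottle cusps}\label{section:klein}

Suppose that $M$ has at least two cusps and that $\C=\{c\}$, where $c$ is a Klein bottle cusp with coordinates as in \eqref{equation:klein-group}. The forms with irrational eigenlines used above are not invariant under the linear part of $\sigma$. We use walls in their place.

Call a room \emph{slanted} if it is a strip tiled by triangles, all of its vertices lie on its two walls, and the upper end of every edge joining these walls is strictly to the right of the lower end. In this section, upper and lower refer to the coordinate $y$.

\begin{proposition}\label{proposition:slanted}
Some pyramidal decomposition, with some choice of walls, has a slanted room.
\end{proposition}

\begin{proof}
We first choose the space $\HH_c$. Let $w$ range over the $\Lambda$-invariant functions on $X$. If there are no walls, we use the heights
\begin{equation}\label{equation:no-walls}
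g=aq+by^2+w\qquad(a,b\in\R).
\end{equation}
Their classes form a space of dimension $V+1$. If there are $W\geq1$ orbits of walls, we use
\begin{equation}\label{equation:walls}
g=aq+x\beta(y)+w,
\end{equation}
where $\beta$ is continuous, is affine between consecutive walls, and satisfies $\beta(y+L)=-\beta(y)$. These are heights, since $x\beta(y)$ is invariant under $\sigma$ and changes by $\beta(y)$ under $\tau$. They depend on $1+W+V$ parameters. If \eqref{equation:walls} is roomwise affine, then $g\circ\tau-g=a(2x+1)+\beta(y)$ is constant on the vertices of each room. This forces $a=0$ and $\beta$ constant, hence $\beta=0$. The invariant roomwise affine functions $w$ are determined by an arbitrary constant value on each orbit of walls. So again $\dim\HH_c=V+1$.

In this proof, \emph{admissible} means of the form \eqref{equation:no-walls} with $b\geq0$, or of the form \eqref{equation:walls}, according to the case. A positive admissible height has $t_*=a$.

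Consider the pyramidal decompositions, with walls, whose link is supported by an admissible height. Lemma \ref{lemma:start} gives one. Choose one, $\D$, with $V$ minimal and, subject to this, with $W$ maximal; this is possible since $W\leq V$. We may assume that no proper refinement of $\D$, with the same walls, is supported by an admissible height. Suppose that the proposition is false. We claim that every admissible supporting height $g$ is a multiple of $q$ in $\HH_c$.

By minimality of $V$, the height $g$ is stable. So $u=g-aq$ satisfies \eqref{equation:convex}. Moreover, by Proposition \ref{proposition:lift}, there are arbitrarily small $\varepsilon>0$ for which $u+\varepsilon q$ supports the link of a pyramidal decomposition, with vertex set $X$. We use only such values of $\varepsilon$.

\medskip\noindent
\emph{Case 1: there are walls and $\beta\neq0$.}
Since $\beta(y+L)=-\beta(y)$, there is a room $R=\{y_0\leq y\leq y_1\}$ with $\Delta=\beta(y_0)-\beta(y_1)>0$. Suppose that $R$ has an interior vertex $z=(x,y)$, with $y=(1-\lambda)y_0+\lambda y_1$. For every $s>0$,
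\[
z=(1-\lambda)(x-\lambda s,\,y_0)+\lambda\bigl(x+(1-\lambda)s,\,y_1\bigr).
\]
Each point of a wall is a convex combination of vertices on that wall. Hence \eqref{equation:convex} gives
\[
u(z)\leq x\beta(y)+\max w-\lambda(1-\lambda)\Delta s,
\]
which is false for large $s$. So all vertices in $R$ lie on its walls.

Let $P\subset R$ be a polygon of $\Reg(u+\varepsilon q)$, and let $\kappa$ be the coefficient of $x$ in its affine function. Comparing a vertex $(x,y)$ of $P$ with the vertices $(x\pm1,y)$ gives
\[
|2\varepsilon x+\beta(y)-\kappa|\leq\varepsilon.
\]
Any two vertices $(x,y_0)$ and $(x',y_1)$ of $P$ therefore satisfy $x'-x\geq\Delta/(2\varepsilon)-1$. This is positive for small $\varepsilon$. Since $P$ is inscribed in a circle, it is a triangle or a trapezoid with a vertical axis of symmetry, and the inequality excludes the trapezoid. So $R$ is slanted, contrary to our assumption.

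\medskip\noindent
\emph{Case 2: there are no walls, or $\beta=0$.}
Now $u$ is $\tau$-invariant. If two vertices have the same $y$-coordinate, each lies between two $\tau$-translates of the other. So \eqref{equation:convex} shows that $u=\psi(y)$ on $X$ for some function $\psi$. The $y$-coordinates of the vertices form a discrete set, and we extend $\psi$ by linear interpolation. By \eqref{equation:convex} again, $\psi$ is convex in each room.

Suppose that $\psi$ has a corner at a level $y_*$ interior to a room $R$. After subtracting an affine function, we have $\psi(y_*)=0$ and $\psi(y)\geq\eta|y-y_*|$ in $R$, for some $\eta>0$. Let $(x_1,y_*)$ and $(x_2,y_*)$ be consecutive vertices at this level. Up to an affine function, $u+\varepsilon q$ equals
\[
\psi(y)+\varepsilon\bigl((x-x_1)(x-x_2)+(y-y_*)^2\bigr).
\]
This vanishes at the two vertices and is positive at the other vertices of the same level. At the remaining vertices of $R$ it is at least $\eta|y-y_*|-\varepsilon(x_1-x_2)^2/4$, which is positive for small $\varepsilon$. Hence the line $y=y_*$ is a union of edges of $\Reg(u+\varepsilon q)$.

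Since $u$ is a height, the set of all such lines is $\Lambda$-invariant. It has finitely many orbits, so one $\varepsilon$ serves for all of them. Add these lines to the walls. The function $u$ is affine in each new room, so the link $\Reg(u+\varepsilon q)$ is now supported by the admissible height $q$. This contradicts the maximality of $W$. Therefore $u$ is roomwise affine, and the claim is proved.

\medskip
Finally, apply Lemma \ref{lemma:count} with $I=\{c\}$, and fix an admissible supporting height $g$. Given $h\in Z$, change its sign if necessary so that $h_c$ is admissible. Then the link of $\D_h$ is supported by the admissible height $g+\varepsilon h_c$, so $\D_h=\D$. Hence $h$ vanishes on the ordinary cells. By the claim, applied to $g$ and $g+\varepsilon h_c$, the class $h_c$ is a multiple of $q$. Thus $\dim Z\leq1$. But \eqref{equation:count} gives $\dim Z\geq1+F/2>1$, a contradiction.
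\end{proof}

\subsection[Proof of Theorem 1.1]{Proof of Theorem \ref{main}}
If $M$ has a torus cusp, follow one branch of the tree constructed in the proof of Theorem \ref{main:growth}. Otherwise take the decomposition of Proposition \ref{proposition:slanted} and refine it into tetrahedra by Corollary \ref{corollary:Ge}. The cells over the slanted room are already tetrahedra, so the room remains slanted.

Each triangle of this room has a side on the lower wall or a side on the upper wall, and both kinds occur periodically. Reading from left to right, we find a triangle of the first kind followed immediately by one of the second kind. Their union is a trapezoid. They are inequivalent under $\Lambda$, because the stabilizer of the room is generated by $\tau$. The angles opposite their common edge lie at the lower left and upper right corners of the trapezoid, and are acute because the room is slanted.

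Lemma \ref{lemma:flip} now gives a geometric $2$--$3$ move. The new edge joins the lower left corner to the upper right corner, so the room is still slanted. The move can therefore be repeated indefinitely, and it adds one tetrahedron each time. \qed

\section{Consequences}\label{section:consequences}

\subsection{Combinatorial types and link complements}
The growth in Theorem \ref{main:growth} persists when triangulations are counted up to combinatorial isomorphism.

\begin{corollary}
Let $M$ be orientable with $k\geq2$ cusps, for instance the complement of a hyperbolic link with $k\geq2$ components. There is $C>0$ such that, for all large $N$, the geometric ideal triangulations of $M$ with $N$ tetrahedra have at least $CN^{k-2}2^N$ combinatorial types.
\end{corollary}

\begin{proof}
A combinatorial isomorphism between two geometric triangulations gives a homeomorphism of $M$. By Mostow-Prasad rigidity it is homotopic to an isometry. Suitable lifts of the two maps induce the same automorphism of $\Gamma$, hence the same permutation of parabolic fixed points. So the isometry carries one triangulation to the other. The isometry group of $M$ is finite, and the result follows from Theorem \ref{main:growth} with $m=k-1$.
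\end{proof}

\subsection{Trees, covers and Dehn fillings}
An infinite rooted binary tree is homeomorphic to the infinite trivalent tree. For manifolds with several cusps, Theorem \ref{main:growth} therefore removes both the cover and the hypothesis on the cusp shape from \cite[Theorem 1.3]{FHH}.

\begin{corollary}
If $M$ is orientable and has at least two cusps, its geometric Pachner graph contains a subgraph homeomorphic to the infinite trivalent tree.
\end{corollary}

Theorem \ref{main} also applies to every hyperbolic Dehn filling which leaves two cusps unfilled, whatever the lengths of the slopes. For a manifold with one cusp it identifies explicit covers with infinitely many geometric triangulations.

\begin{corollary}
Let $M$ have one cusp, with cross-section $T$. Every connected finite cover of $M$ in which the preimage of $T$ is disconnected has infinitely many geometric ideal triangulations. If $H_1(T;\mathbb Z/p)\to H_1(M;\mathbb Z/p)$ is not surjective for a prime $p$, there is such a cover of degree $p$.
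\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{main}. For the second, take the cyclic cover given by a nonzero homomorphism $H_1(M;\mathbb Z/p)\to\mathbb Z/p$ vanishing on the image of $H_1(T;\mathbb Z/p)$. It has $p$ cusps.
\end{proof}

\begin{remark}
When $M$ has one cusp, all four vertices of every tetrahedron lie over it, so no decomposition is pyramidal at that cusp. The conjecture of Futer-Hamilton-Hoffman for $M$ itself remains open in that case.
\end{remark}

\end{document}
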